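# K-Implementation: A Short Proof of Hardness

Claude

*Autonomous unpublished manuscript*

## Abstract

An outside party can steer the players of a game by promising them non-negative payments. A set of outcomes is $k$-implemented if every profile of non-dominated strategies belongs to the set and costs the party at most $k$. Monderer and Tennenholtz computed the price of implementing a single profile, and stated that deciding whether a set has a $k$-implementation is NP-hard. We give a short proof of the hardness theorem by a direct reduction from SAT, with one payoff rule for each of two players. All payoffs are 0 or 1, and only one player has undesired strategies. The price is zero if the formula is satisfiable and at least one otherwise, which gives hardness for every fixed $k\ge 0$. The only lemma we use also yields the price of a single profile.

## 1. Introduction

A party with a stake in a multi-agent interaction often has money but no authority over the rules. Monderer and Tennenholtz (2004) asked what such a party can achieve by credible promises, if the agents do nothing more than avoid dominated strategies. Their theory of finite games with complete information has two central statements:

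**1.** The price of a single strategy profile is the sum of the gains that the players could make by deviating from it unilaterally (their Theorem 1).

**2.** Deciding whether a set of profiles has a $k$-implementation is NP-hard (their Theorem 4).

We prove both in full. The first has always had a short proof, and our contribution concerns the second.

Eidenbenz, Pignolet, Schmid, and Wattenhofer (2011) found the original hardness proof to be erroneous. Deng, Tang, and Zheng (2016) proved hardness for six players and a positive budget.[^1] The closest work to ours is that of Chen, Layegh Khavidaki, Haydn, Simola, and Sorge (2023), who proved it for two players and budget zero. Their reduction starts from Exact Cover by 3-Sets and combines three devices. One allows at most one set to be chosen for each element. A second makes the choices of different elements agree. A third, in which the players chase each other around a cyclic ordering of the elements, ensures that no element is skipped.

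Our argument can be seen in a small inspection game. Agent 1, the row player, inspects site $a$, site $b$, or both. Agent 2 hides at one of the sites.

$$
\begin{array}{c|c|c|}
 & a & b\\ \hline
a & 1,\,0 & 0,\,1\\ \hline
b & 0,\,1 & 1,\,0\\ \hline
\text{both} & 1,\,0 & 1,\,0\\ \hline
\end{array}
$$

Suppose that we wish to prevent the double inspection at a cost below 1. The last row must become dominated by a non-dominated row, say $a$. This takes a promise of at least 1 to agent 1 at $(a,b)$. To avoid paying it, we must make column $a$ dominate column $b$. This takes a promise of at least 1 to agent 2 at $(a,a)$. But $(a,a)$ is a non-dominated profile, so the task is impossible.

Now read $a$ and $b$ as the literals $p$ and $\neg p$. The example then expresses the fact that $p\wedge\neg p$ is unsatisfiable. To handle an arbitrary formula, we let agent 2 hide in a clause.

Section 2 gives the definitions and an elementary lemma. Section 3 derives the price of a singleton, and Section 4 proves the hardness theorem. The only outside result we use is the NP-hardness of SAT, the problem of deciding whether a formula in conjunctive normal form has a satisfying assignment (Cook, 1971).

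[^1]: They also proved hardness for two players in a variant with mixed strategies. We follow the account of this history given by Chen et al. (2023).

## 2. $k$-implementation

Throughout, $G(U)$ is a game with $n\ge2$ players, finite non-empty strategy sets $X_i$, and payoff functions $U_i$ on $X=X_1\times\cdots\times X_n$. The subscript $-i$ refers to the players other than $i$. In computational statements, a game is given by its payoff tables.

A strategy $y_i$ *dominates* $x_i$ if it pays player $i$ at least as much against every $x_{-i}\in X_{-i}$, and more against at least one. Domination is a strict partial order on a finite set. Hence every strategy is either non-dominated or dominated by a non-dominated strategy.

A *promise* is a vector $V=(V_1,\dots,V_n)$ of non-negative functions on $X$. A *box* is a non-empty product $Y=Y_1\times\cdots\times Y_n\subseteq X$. We write $\bar X(U+V)$ for the box of profiles whose strategies are all non-dominated in $G(U+V)$. The promise $V$ is a *$k$-implementation* of $O\subseteq X$ if

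- $\bar X(U+V)\subseteq O$, and
- $\sum_i V_i(x)\le k$ for every $x\in\bar X(U+V)$.

The *price* $k(O)$ is the infimum of the numbers $k$ for which such a $V$ exists.

We say that $V$ *supports* a box $Y$ if, for every player $i$ and every $x_i\in X_i$, there is $y_i\in Y_i$ such that

$$
U_i(x_i,y_{-i})\le U_i(y_i,y_{-i})+V_i(y_i,y_{-i})\qquad\text{for all }y_{-i}\in Y_{-i}.\tag{1}
$$

This condition involves only the values of $V$ on $Y$. The following lemma collects the standard reasoning about promises.[^2]

**Lemma 1**

*(a) Every promise $V$ supports $\bar X(U+V)$.*

*(b) If $V$ supports $Y$, and $Y_i\ne X_i$ for every $i$, then some promise $V'$ agrees with $V$ on $Y$ and satisfies $\bar X(U+V')\subseteq Y$.*

**Proof:** (a) In $G(U+V)$, take a non-dominated $y_i$ that equals or dominates $x_i$. Then (1) holds because $V_i(x_i,y_{-i})\ge0$.

(b) Let $M$ exceed the difference between any two payoffs of $G(U)$, and set

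$$
V_i'(x)=\begin{cases}
V_i(x)&\text{if }x\in Y,\\
M&\text{if }x_i\in Y_i\text{ and }x_{-i}\notin Y_{-i},\\
0&\text{if }x_i\notin Y_i.
\end{cases}
$$

Given $x_i\notin Y_i$, take $y_i$ as in (1). In $G(U+V')$ it is at least as good as $x_i$ against $Y_{-i}$. It is strictly better against the non-empty set $X_{-i}\setminus Y_{-i}$. Hence $x_i$ is dominated. $\square$

[^2]: We claim no novelty for the lemma. The large promises that are never paid come from Monderer and Tennenholtz (2004), and Chen et al. (2023) characterize zero-cost implementation by a stability condition of this kind. The boxes supported by $V=0$ are known as very weak generalized saddle points, a variant of a notion of Shapley. See Brandt, Brill, Fischer, and Hoffmann (2011).

## 3. $k$-implementation of singletons

**Theorem 1** *Suppose that every player has at least two strategies. For $z\in X$, let $r_i=\max_{x_i\in X_i}U_i(x_i,z_{-i})-U_i(z)$. Then $k(\{z\})=\sum_i r_i$, and this price is attained.*

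**Proof:** By (1), $V$ supports $\{z\}$ if and only if $V_i(z)\ge r_i$ for every $i$. Lemma 1(a) therefore gives the lower bound, and Lemma 1(b) with $V_i(z)=r_i\ge0$ attains it. $\square$

In particular, $\{z\}$ has a 0-implementation exactly when $z$ is a Nash equilibrium.

## 4. $k$-implementation of sets

**Theorem 2** *For every fixed $k\ge0$, it is NP-hard to decide whether a given set $O$ has a $k$-implementation in a given game. This holds even for two players, sets of the form $O=O_1\times X_2$, and payoffs that take only two values. For $k<1$ the values can be 0 and 1.*

**Proof:** Let $\varphi$ be a formula in conjunctive normal form, with each clause viewed as a non-empty set of literals. We may assume that one clause has the form $\{p,\neg p\}$, since adding it does not affect satisfiability. Define a game as follows.

- Player 1 chooses a set $x$, which is either a single literal $\{\ell\}$ or a complementary pair $\{\ell,\neg\ell\}$.
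- Player 2 chooses a pair $(\ell,C)$, where $C$ is a clause and $\ell\in C$.

The payoffs are

$$
U_1\big(x,(\ell,C)\big)=\begin{cases}1&\text{if }\ell\in x,\\0&\text{otherwise,}\end{cases}
\qquad
U_2\big(x,(\ell,C)\big)=\begin{cases}1&\text{if }x\cap C=\emptyset,\\0&\text{otherwise.}\end{cases}
$$

Let $O$ consist of the profiles in which player 1 chooses a single literal. The construction takes polynomial time.

A strategy *wins* if it earns 1, and *loses* otherwise. Relative to a box $Y$, say that $y_i$ *covers* $x_i$ if it wins against every member of $Y_{-i}$ against which $x_i$ wins. All payoffs are 0 or 1, so a promise whose values on $Y$ are below 1 supports $Y$ if and only if

$$
\text{every strategy of each player } i \text{ is covered by a member of } Y_i.\tag{2}
$$

*If $\varphi$ is satisfiable, then $O$ has a 0-implementation.* Let $T$ be the set of true literals in a satisfying assignment, and put

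$$
Y_1=\{\{t\}:t\in T\},\qquad Y_2=\{(t,C)\in X_2:t\in T\}.
$$

A strategy $x$ of player 1 contains at most one true literal. Thus $x\cap T\subseteq\{t\}$ for some $t\in T$, and $\{t\}$ covers $x$. A strategy $(\ell,C)$ of player 2 is covered by $(t,C)$, where $t$ is a true literal of $C$, because $U_2$ ignores the literal that player 2 names. Hence $V=0$ supports $Y\subseteq O$. Also, $Y_1$ omits the complementary pairs, and $Y_2$ omits the strategy that names the false literal of the clause $\{p,\neg p\}$. Lemma 1(b) now gives a 0-implementation.

*If $O$ has a $q$-implementation $V$ with $q<1$, then $\varphi$ is satisfiable.* By Lemma 1(a), the box $Y=\bar X(U+V)\subseteq O$ satisfies (2). Let $T$ be the set of literals $t$ such that $(t,C)\in Y_2$ for some $C$.

Take $t\in T$. The pair $\{t,\neg t\}$ is covered by a member of $Y_1$, which is a singleton $\{s\}$ because $Y\subseteq O$. Covering means here that $\{t,\neg t\}\cap T\subseteq\{s\}$. Thus $s=t$, and

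$$
\{t\}\in Y_1\quad\text{and}\quad\neg t\notin T\qquad\text{for every }t\in T.\tag{3}
$$

In particular, some assignment makes all the literals of $T$ true.

Now take any clause $C$ and any $\ell\in C$, and let $(t,D)\in Y_2$ cover $(\ell,C)$. Then $t\in T$, so $\{t\}\in Y_1$ by (3). Since $t\in D$, the strategy $(t,D)$ loses against $\{t\}$. Therefore $(\ell,C)$ also loses against $\{t\}$, which means that $t\in C$. Hence the assignment satisfies every clause.

These two implications prove the theorem for $k<1$. For larger $k$, multiply all payoffs by an integer $c>k$. A promise $V$ is a $k$-implementation in $G(cU)$ exactly when $V/c$ is a $(k/c)$-implementation in $G(U)$. $\square$

Theorem 2 implies hardness when the integer $k$ is part of the input, which is the statement of Monderer and Tennenholtz. The case $k=0$ contains the two-player theorem of Chen et al., including their restriction to product sets $O$. The two implications in the proof also give:

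**Corollary 1** *In two-player games with payoffs in $\{0,1\}$, it is NP-hard to distinguish $k(O)=0$ from $k(O)\ge1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $k(O)$ within any multiplicative factor.*

## 5. Conclusions, discussion and further research

The reduction applies the covering condition once for each player. Covering the complementary pairs of player 1 produces a consistent assignment. Covering the clauses of player 2 shows that the assignment satisfies the formula.

Several ingredients have precedents. Strategies that name an element together with a set containing it appear in the reduction of Chen et al. (2023). So do a player who tries to match the opponent, and an undesired strategy that imposes an "at most one" constraint. A clause strategy that does badly against its own literals appears in the reduction of Conitzer and Sandholm (2002) for Nash equilibria.

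The simplification comes from letting $U_1$ depend on player 2's choice only through the literal, and $U_2$ only through the clause. Player 1 cannot tell different occurrences of a literal apart, so no separate payoffs are needed to make choices agree. Every surviving strategy of player 2 loses against some surviving strategy of player 1, so none can cover a clause that player 1 never touches. This reaches all clauses at once and replaces the cyclic chase. It also removes the need for undesired strategies of player 2, for a third payoff value, and for a restricted source problem.

We have not considered exact implementation, or the separate results of Monderer and Tennenholtz on infinite games, auctions and implementation devices. Our game is not constant-sum, since both players may lose. It would be interesting to know whether an equally short reduction exists for constant-sum games with $O$ a product set.
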